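\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\BB}{\mathbb B}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
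\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Par}[1]{\ensuremath{(\mathrm P_{#1})}}

\title[A parabolicity criterion for rough PDEs]{A necessary and sufficient parabolicity condition for rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the well-posedness of linear second order equations with measurable coefficients and rough gradient noise. The driver has finite $1/\alpha$-variation, $\alpha\in(1/3,1/2]$, and need not be geometric. The equation is well-posed in the energy space, uniformly in the initial time, if and only if the integrated diffusion matrix minus the bracket of the driver increases at a positive rate. No additional time regularity is required of the bracket. If this matrix decreases somewhere, some Cauchy problem has no local solution. We also prove an It\^o formula for the square of the solution, a stability result, and an exact criterion for degenerate equations. The characterization fails at $\alpha=1/3$.
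\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the noise in a parabolic equation acts on the gradient of the unknown, it competes with the diffusion. In the variational theory of It\^o equations the outcome is decided by the stochastic parabolicity condition \cite{KR}; see \cite{BV} for its sharpness and its dependence on the function spaces. Rough path theory \cite{Ly} gives a pathwise meaning to such equations for a much larger class of signals. The quadratic variation is then replaced by the bracket of the rough path. A bracket has no sign and need not have bounded variation, so the classical condition cannot even be written down.

The variational theory of rough PDEs has avoided this difficulty by working with geometric signals, whose bracket vanishes. It was founded by Bailleul and Gubinelli \cite{BG} and by Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}. Hocquet and Hofmanov\'a \cite{HH} proved existence, uniqueness and stability in the energy space for uniformly parabolic equations with measurable coefficients. Hocquet and Nilssen \cite{HN} extended the theory to geometric drivers in which space and time are not separated, and Hocquet \cite{Ho} treated quasilinear equations; \cite{HHN} is a survey. More recent results concern transport equations with geometric signals of arbitrary roughness \cite{BDFT,NV} and parabolic equations with irregular first order Young terms \cite{BCLL}.

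Non-geometric signals have been handled when the bracket is Lipschitz in time, in which case it can be moved into the drift. This is noted for It\^o noise in the introduction of \cite{HN}, and it is used in rough filtering \cite{BFLZ} and for rough stochastic differential equations \cite{Hu}. For a general bracket, formal computations in \cite{HH} show that the proof of the energy inequality given there breaks down. To our knowledge, neither a well-posedness theorem nor a necessary condition was available in that generality.

\bigskip
\paragraph{\bfseries Equations with an arbitrary rough driver.}
The equation studied in \cite{HH} is
\begin{equation}\label{eq:model}
\dd u-Au\,\dd t=(\sigma^{ki}\partial_iu+\nu^ku)\,\dd\Z^k,\qquad
Au=\partial_i(a^{ij}\partial_ju)+b^i\partial_iu+cu,
\end{equation}
on $[0,T]\times\R^d$, with $\sigma\in W^{3,\infty}$ and $\nu\in W^{2,\infty}$. We keep these assumptions and those on $b,c$. We let $\Z=(Z,\ZZ)$ be \emph{any} continuous rough path of finite $1/\alpha$-variation, $\alpha\in(1/3,1/2]$, and $a$ \emph{any} bounded measurable matrix. Write $[\Z]^{k\ell}_{st}=Z^k_{st}Z^\ell_{st}-\ZZ^{k\ell}_{st}-\ZZ^{\ell k}_{st}$ for the bracket. We prove that \eqref{eq:model} is well-posed in the energy space, with a bound uniform in the initial time, if and only if there is $m>0$ such that
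\begin{equation}\label{eq:Pintro}
\int_s^ta(r,x)\xi\cdot\xi\,\dd r-\frac12[\Z]_{st}^{k\ell}\,(\sigma^k(x)\cdot\xi)(\sigma^\ell(x)\cdot\xi)\ \ge\ m(t-s)|\xi|^2
\end{equation}
for almost every $x$, all $s\le t$ and all $\xi$. For a geometric path this is uniform ellipticity, and we recover the main theorem of \cite{HH}. For It\^o Brownian motion it is stochastic parabolicity. Local solvability for all data, without uniqueness or any estimate, already forces \eqref{eq:Pintro} with $m=0$.

We prove these results for general drivers made of differential operators, as in \cite{HN}. This allows time-dependent coefficients and infinitely many noises. When $A=0$ we obtain an exact criterion that includes the degenerate case: the equation $\dd u=\dd\B\,u$ is well-posed in $L^2$ if and only if the bracket of $\B$ is nonpositive.

\bigskip
\paragraph{\bfseries The method.}
Under \eqref{eq:Pintro} the bracket produces a degenerate diffusion which may act on a set of times of measure zero. The bound $u\in L^2(0,T;W^{1,2})$ says nothing about those times. In the doubling of variables of \cite{BG,DGHT,HH}, the corresponding part of the driver has size $\e^{-2}$ at distance $\e$ from the diagonal. For general drivers the bracket may also have infinite variation in $L^\infty$, so commutator estimates for degenerate equations, as in \cite{LL}, cannot be integrated in time.

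We treat the singular part as a drift and bound it by a weighted sum of the energy dissipated at all scales $2^{-j}\e$. This bound is linear in the bracket, and therefore survives Young integration. The dissipation at scale $\e$ is then at most a constant plus a small multiple of the weighted dissipation at finer scales. The weights decay almost like $2^{-3j}$, whereas a crude estimate allows growth only slightly faster than $2^{j/\alpha}$. Since $1/\alpha<3$, the dissipation is bounded.

For necessity we follow the idea of Lax and Mizohata \cite{La,Mi} and test against wave packets. A packet detects a failure of parabolicity only if the bracket is already regular enough in time. We gain this regularity by a finite iteration: each one-sided bound on the bracket improves its variation exponent, which in turn gives a better one-sided bound.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the definitions and the main results. Section \ref{sec:analysis} gives the remainder estimate and a compactness lemma. The doubled equation is studied in Section \ref{sec:tensor}. Section \ref{sec:energy} proves the energy inequality, uniqueness and the It\^o formula. Existence and stability are treated in Section \ref{sec:existence}, and necessity in Section \ref{sec:necessity}. The Appendix contains two elementary facts.

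\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $I=[0,T]$ and $\alpha\in(1/3,1/2]$, and sum over repeated indices. The norm of $H^k=W^{k,2}(\R^d)$ is $|\cdot|_k$, and that of $W^{k,\infty}$ is $\|\cdot\|_k$. Inequalities between matrices refer to their quadratic forms. For a symmetric matrix field $g$ we put $L_g=\partial_i(g^{ij}\partial_j\,\cdot\,)$.

We write $\delta g_{st}=g_t-g_s$ for paths and $\delta g_{srt}=g_{st}-g_{sr}-g_{rt}$ for $2$-index maps, where $s\le r\le t$. A $2$-index map is \emph{additive} if $\delta g=0$. A \emph{control} is the increment $\omega(s,t)$ of a continuous nondecreasing function, and $\omega(J)=\omega(s,t)$ for $J=[s,t]$. This is no restriction, since a continuous superadditive control $\omega$ is dominated by $\omega(0,t)-\omega(0,s)$. A $2$-index map $g$ with values in a normed space is \emph{negligible} if $|g_{st}|\le\omega_0(s,t)^\zeta$ for some control $\omega_0$, some $\zeta>1$ and all small enough $t-s$.

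We use Young integration in the following form, which is contained in the sewing lemma and its proof \cite[Appendix A]{HH}. Let $\Psi$ be additive with values in a normed space $E$, and let $U$ be a path in $E^*$. Suppose that $|\Psi_{st}|\le\omega_1(s,t)^{\beta_1}$ and $|\delta U_{st}|\le\omega_2(s,t)^{\beta_2}$, with $\beta_1+\beta_2>1$. Then the Riemann sums $\sum_iU_{t_i}(\Psi_{t_it_{i+1}})$ over $[s,t]$ converge to an additive limit $\int_s^tU(\dd\Psi)$, and
\begin{equation}\label{eq:young}
\Big|\int_s^tU(\dd\Psi)-U_s(\Psi_{st})\Big|\le C\,\omega_1(s,t)^{\beta_1}\omega_2(s,t)^{\beta_2}.
\end{equation}
The same bound holds with any Riemann sum in place of the integral.

Finally, we fix an even $\varphi\in C_c^\infty(\R^d)$, supported in $\{|z|\le1/2\}$, with integral one and vanishing second moments. We set $\varphi_\e=\e^{-d}\varphi(\cdot/\e)$ and $R_\e v=\varphi_\e*v$.

\subsection{Unbounded rough drivers and their bracket}
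Let $\DD_n^k$ be the space of real differential operators $\sum_{|\gamma|\le n}c_\gamma\partial^\gamma$ with finite norm $\sum_\gamma\|c_\gamma\|_{k+|\gamma|}$. It is stable under formal adjoints, and the product of two elements of $\DD_1^2$ lies in $\DD^1_2$.

\begin{definition}\label{def:driver}
A \emph{driver} is a pair $\B=(B,\BB)$ of $2$-index maps with values in $\DD_1^2\times\DD_2^1$ such that, for some control $\omega(s,t)\ge t-s$,
\[
\|B_{st}\|_{\DD_1^2}\le\omega(s,t)^\alpha,\qquad\|\BB_{st}\|_{\DD_2^1}\le\omega(s,t)^{2\alpha},\qquad
\delta B=0,\qquad\delta\BB_{srt}=B_{rt}B_{sr}.
\]
\end{definition}

Separating the principal part, we can write in a unique way
\begin{equation}\label{eq:decomp}
\BB_{st}=\tfrac12B_{st}^2+\Lambda_{st}-L_{\Gamma_{st}},\qquad
\|\Lambda_{st}\|_{\DD_1^1}+\|\Gamma_{st}\|_3\le C\omega(s,t)^{2\alpha},
\end{equation}
where $\Gamma_{st}$ is a symmetric matrix field. We call $\Gamma$ the \emph{bracket} of $\B$. It is additive, because $\delta(\BB-\frac12B^2)_{srt}=\frac12[B_{rt},B_{sr}]$ has order one. It vanishes for geometric drivers.

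For \eqref{eq:model}, put $V_k=\sigma^{ki}\partial_i+\nu^k$. With the convention $\delta\ZZ^{k\ell}_{srt}=Z^k_{sr}Z^\ell_{rt}$, we have
\[
B_{st}=Z^k_{st}V_k,\qquad\BB_{st}=\ZZ^{k\ell}_{st}V_\ell V_k,\qquad
\Gamma_{st}=\tfrac12[\Z]^{k\ell}_{st}\,\sigma^k\otimes\sigma^\ell.
\]
We use the notion of solution of \cite{BG,HH}.

\begin{definition}\label{def:solution}
Let $J\subset I$ be a compact interval and $F\in L^1(J;H^{-1})$. A bounded path $u:J\to L^2$ is a \emph{weak solution} of
\begin{equation}\label{eq:F}
\dd u=F\,\dd t+\dd\B\,u
\end{equation}
if $u^\natural_{st}:=\delta u_{st}-\int_s^tF_r\,\dd r-B_{st}u_s-\BB_{st}u_s$ is negligible in $H^{-3}$.
\end{definition}

\subsection{Assumptions on the coefficients and the main results}

\begin{assumption}\label{ass:A}
The operator $A$ is as in \eqref{eq:model}. The matrix $a(t,x)$ is measurable, with operator norm at most $M$. Moreover $b\in L^{2p}(I;L^{2q})$ and $c\in L^p(I;L^q)$, where $p\in[1,\infty)$, $q\in(\max(1,d/2),\infty)$ and $\frac1p+\frac d{2q}\le1$.
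\end{assumption}

By the H\"older, Gagliardo--Nirenberg and Young inequalities, for each $\lambda>0$,
\begin{equation}\label{eq:form}
\int_{\R^d}(|b_r|^2+|c_r|)v^2\,\dd x\le\lambda|\nabla v|_0^2+k_\lambda(r)|v|_0^2,
\end{equation}
where $k_\lambda=1+C_\lambda(|b|_{L^{2q}}^2+|c|_{L^q})^{2q/(2q-d)}$ belongs to $L^1(I)$. We set
\[
e_r(v)=\big(|\nabla v|_0^2+k_1(r)|v|_0^2\big)^{1/2},\qquad
\|u\|_J^2=\sup_{t\in J}|u_t|_0^2+\int_J|\nabla u_r|_0^2\,\dd r.
\]
Then $|\la A_rv,v'\ra|\le Ce_r(v)e_r(v')$. In particular $Au\in L^1(J;H^{-1})$ whenever $\|u\|_J<\infty$. Given $f\in L^2(I;H^{-1})$, an \emph{energy solution} on $J$ of
\begin{equation}\label{eq:main}
\dd u=(Au+f)\,\dd t+\dd\B\,u
\end{equation}
is a weak solution with $\|u\|_J<\infty$ and $F=Au+f$.

\begin{definition}
Let $m\ge0$. We say that \Par{m} holds if, for almost every $x$ and all $s\le t$ in $I$,
\[
\int_s^ta(r,x)\,\dd r-\Gamma_{st}(x)\ \ge\ m(t-s)\,\id.
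\]
\end{definition}

For a first order operator $V$, let $\hat V$ be obtained by doubling its zero order coefficient. Put $\hat\BB=\frac12\hat B^2+\hat\Lambda-L_\Gamma$.

\begin{theorem}\label{thm:main}
Let $\B$ be any driver, and let Assumption \ref{ass:A} hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Suppose that \Par{m} holds with $m>0$. For all $s_0<T$, $v\in L^2$ and $f\in L^2(I;H^{-1})$, equation \eqref{eq:main} has a unique energy solution on $[s_0,T]$ with $u_{s_0}=v$. It belongs to $C([s_0,T];L^2)$ and
\begin{equation}\label{eq:energy}
\|u\|_{[s_0,T]}\le C\big(|v|_0+\|f\|_{L^2(I;H^{-1})}\big).
\end{equation}
The constant depends only on $d,\alpha,p,q,m,M$ and on upper bounds for $\omega(I)$ and the norms of $b,c$. For $\phi\in W^{3,\infty}$ the limit of Young integrals
\[
\mathfrak m_{st}(\phi)=\lim_{\e\to0}\int_s^t\la\phi\,\dd\Gamma\,\nabla R_\e u,\nabla R_\e u\ra
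\]
exists and, with a remainder $u^{2,\natural}$ that is negligible in $(W^{3,\infty})^*$,
\begin{equation}\label{eq:ito}
\la\delta u^2_{st},\phi\ra=2\int_s^t\la Au+f,u\phi\ra\,\dd r+2\mathfrak m_{st}(\phi)+\la u_s^2,(\hat B^*_{st}+\hat\BB_{st}^*)\phi\ra+\la u^{2,\natural}_{st},\phi\ra.
\end{equation}
\item Conversely, let $f=0$. Suppose that for all $s<T$ and $v\in L^2$ there is an energy solution with $u_s=v$ on some interval $[s,s+\tau]$, $\tau=\tau(s,v)>0$. Then \Par{0} holds. If the solutions can be chosen on $[s,T]$ with $\|u\|_{[s,T]}^2\le C_0|v|_0^2$, where $C_0$ is independent of $s$ and $v$, then \Par{m} holds with $m=1/(2C_0)$.
\end{enumerate}
\end{theorem}

When $A=0$ the equation makes sense without any bound on $\nabla u$, and the borderline case $m=0$ can be included.

\begin{theorem}\label{thm:degenerate}
For any driver $\B$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
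\item $\Gamma_{st}(x)\le0$ for all $x$ and all $s\le t$.
\item For all $s<T$ and $v\in L^2$, the equation $\dd u=\dd\B\,u$ has a weak solution with $u_s=v$ on some interval $[s,s+\tau]$, $\tau>0$.
\item For all $s<T$ and $v\in L^2$, it has a unique weak solution on $[s,T]$ with $u_s=v$. This solution is continuous in $L^2$, and $\sup_t|u_t|_0\le C(d,\alpha,\omega(I))|v|_0$.
\end{enumerate}
\end{theorem}

We write $(A^n,\B^n,f^n)\to(A,\B,f)$ if the following hold: $a^n\to a$ boundedly and almost everywhere; $b^n\to b$, $c^n\to c$ and $f^n\to f$ in their respective spaces; $\B^n_{st}\to\B_{st}$ in $\DD_1^2\times\DD_2^1$ for all $s\le t$; and the drivers $\B^n$ have controls which converge uniformly. For \eqref{eq:model}, the conditions on $\B^n$ follow from the convergence of $\sigma^n$ in $W^{3,\infty}$, of $\nu^n$ in $W^{2,\infty}$, and of $\Z^n$ in the rough path metric.

\begin{theorem}\label{thm:stability}
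Let $(A^n,\B^n,f^n)\to(A,\B,f)$ and $u_0^n\to u_0$ in $L^2$. Suppose that all $(A^n,\B^n)$ satisfy \Par{m} with the same $m>0$. Then so does $(A,\B)$, and the energy solutions converge in $C(I;H^{-1}_\loc)\cap L^2(I;L^2_\loc)$ and weakly in $L^2(I;H^1)$.
\end{theorem}

\begin{remark}[Irregular brackets]
In \eqref{eq:model} with $a$ uniformly elliptic, every continuous nonincreasing bracket is allowed, for instance minus a Cantor staircase. For general drivers the bracket can be worse. Let $d=1$, $\alpha<1/2$ and $0\le\chi\in C_c^\infty(0,1)$, $\chi\ne0$. Let $y^n$ be continuous nondecreasing functions which increase by $1/n$ on disjoint time intervals and are constant elsewhere. Put $B=0$ and $\BB=-L_\Gamma$, where $\Gamma_{st}(x)=-\sum_n\chi(x-n)\delta y^n_{st}$. This is a driver because $\sum_nn^{-1/(2\alpha)}<\infty$. Its bracket is nonpositive and has infinite variation in $L^\infty$.
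\end{remark}

\begin{remark}[The range of $\alpha$]
The characterization fails at $\alpha=1/3$, where the expansion has a third level. Take $d=1$, $\sigma=1$, $\nu=b=c=0$, $a=3+2\sin x$, and the $1/3$-H\"older multiplicative functional with levels $(0,-2(t-s),t-s)$. The equation is
\[
\partial_tu=\partial_x^3u+\partial_x\big((1+2\sin x)\partial_xu\big),
\]
and \Par{0} fails. However, $v=e^{-\frac23\cos x}u$ solves $\partial_tv=\partial_x^3v+\partial_x^2v+\tilde b\partial_xv+\tilde cv$ with smooth bounded $\tilde b,\tilde c$. The equation is therefore well-posed in the energy space, uniformly in the initial time. This compensation of backward diffusion by dispersion is known; see \cite{AW}.
\end{remark}

\section{Analysis of rough partial differential equations}\label{sec:analysis}

\subsection{Remainder estimates}
A \emph{scale} is a chain of Banach spaces $\G_3\subset\dots\subset\G_0$ with norms $\|\cdot\|_0\le\dots\le\|\cdot\|_3$, together with linear maps $J_\eta:\G_0\to\G_3$, $\eta>0$, such that
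\begin{equation}\label{eq:J}
\|J_\eta\Phi\|_l\le C\eta^{k-l}\|\Phi\|_k\quad(k\le l),\qquad
\|\Phi-J_\eta\Phi\|_l\le C\eta^{k-l}\|\Phi\|_k\quad(l<k\le2).
\end{equation}
For $\eta\ge1$ one may take $J_\eta=0$. The dual norms are written $\|\cdot\|_{-k}$. A \emph{test driver} with strictly increasing control $\omega$ is a pair $(S,\bS)$ such that $\delta S=0$, $\delta\bS_{srt}=S_{sr}S_{rt}$ and
\[
\|S_{st}\|_{\G_{k+1}\to\G_k}\le\omega(s,t)^\alpha\quad(k\le2),\qquad
\|\bS_{st}\|_{\G_{k+2}\to\G_k}\le\omega(s,t)^{2\alpha}\quad(k\le1).
\]
The next lemma is a variant of the a priori estimate of \cite{BG,DGHT}. We need a version in which the drift may lose almost three derivatives. Here and below, controls without arguments are evaluated at $(s,t)$.

\begin{lemma}\label{lem:remainder}
Let $\gamma\in(0,1]$ and let $U$ be a path in the unit ball of $\G_0^*$. Let $\mu$ be additive with $|\mu_{st}(\Phi)|\le\omega_\mu(s,t)\|\Phi\|_2^\gamma\|\Phi\|_3^{1-\gamma}$ for $\Phi\in\G_3$, where $\omega_\mu$ is a control. Suppose that $U^\natural_{st}=\delta U_{st}-\mu_{st}-U_s\circ(S_{st}+\bS_{st})$ is negligible in $\G_3^*$. Put $U^\sharp_{st}=\delta U_{st}-U_s\circ S_{st}$ and $\eta_{st}=\omega^\alpha+\omega_\mu^{1/(3-\gamma)}$. Then
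\[
\|U^\natural_{st}\|_{-3}\le C\big(\omega^{3\alpha}+\omega_\mu\omega^{\gamma\alpha}\big),\qquad
\|\delta U_{st}\|_{-1}\le C\eta_{st},\qquad\|U^\sharp_{st}\|_{-2}\le C\eta_{st}^2,
\]
where $C$ depends only on $\alpha$, $\gamma$ and the constant in \eqref{eq:J}.
\end{lemma}

\begin{proof}
Write $n_{st}=\|U^\natural_{st}\|_{-3}$. Split a test function as $J_\eta\Phi+(\Phi-J_\eta\Phi)$. Use the equation on the first part and the bound on $U$ on the second. For $\eta\ge\omega(s,t)^\alpha$ this gives
\begin{equation}\label{eq:split}
\begin{aligned}
\|\delta U_{st}\|_{-1}&\le C\big(\eta+\omega_\mu\eta^{\gamma-2}+n_{st}\eta^{-2}\big),\\
\|U^\sharp_{st}\|_{-2}&\le C\big(\eta^2+\omega_\mu\eta^{\gamma-1}+n_{st}\eta^{-1}\big).
\end{aligned}
\end{equation}
Chen's relations give $\delta U^\natural_{srt}=U^\sharp_{sr}\circ S_{rt}+\delta U_{sr}\circ\bS_{rt}$. Apply \eqref{eq:split} on $[s,r]$ with $\eta=N\omega(s,t)^\alpha$, $N\ge1$, to get
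\[
n_{st}\le(1+C/N)(n_{sr}+n_{rt})+C_N\big(\omega^{3\alpha}+\omega_\mu\omega^{\gamma\alpha}\big).
\]

Let $n\le\omega_0^\zeta$ on short intervals. We may assume that $\omega_0\ge\omega$ and $1<\zeta\le\zeta_0:=\min(3\alpha,1+\gamma\alpha)$. Bisect $[s,t]$ repeatedly with respect to the control $\omega/\omega(s,t)+\omega_0/\omega_0(s,t)$. Let $\Sigma_j$ be the sum of $n$ over the $2^j$ intervals of generation $j$. Then $\Sigma_j=O(2^{-j(\zeta-1)})$ and
\[
\Sigma_j\le(1+C/N)\Sigma_{j+1}+C_N2^{-j(\zeta_0-1)}\big(\omega^{3\alpha}+\omega_\mu\omega^{\gamma\alpha}\big)(s,t).
\]
Choose $N$ with $1+C/N<2^{\zeta-1}$ and iterate. This proves the first bound with a constant depending on $\zeta$. It also shows that $\zeta=\zeta_0$ is admissible, so a second application removes that dependence. The other two bounds follow from \eqref{eq:split} with $\eta=\eta_{st}$.
\end{proof}

The lemma applies to a weak solution of \eqref{eq:F}, with $\G_k=H^k$, $J_\eta=R_\eta$ for $\eta<1$, $(S,\bS)=(B^*,\BB^*)$ and $\gamma=1$. Put $\tilde\omega(s,t)=\omega(s,t)+\int_s^t|F_r|_{-1}\,\dd r$ and $u^\sharp_{st}=\delta u_{st}-B_{st}u_s$. We obtain
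\begin{equation}\label{eq:ureg}
|\delta u_{st}|_{-1}\le C_u\tilde\omega^\alpha,\qquad|u^\sharp_{st}|_{-2}\le C_u\tilde\omega^{2\alpha},\qquad|u^\natural_{st}|_{-3}\le C_u\tilde\omega^{3\alpha}.
\end{equation}
From now on, $C_u$ denotes constants which may depend on bounds for $\sup_J|u|_0$ and $\tilde\omega(J)$.

\subsection{Limits of solutions}
The following lemma needs no parabolicity.

\begin{lemma}\label{lem:limit}
Let $(A^n,\B^n,f^n)\to(A,\B,f)$, and let $u^n$ be corresponding energy solutions on $J$ with $\sup_n\|u^n\|_J<\infty$. A subsequence converges to an energy solution $u$ of \eqref{eq:main}. The convergence holds in $C(J;H^{-1}_\loc)\cap L^2(J;L^2_\loc)$, weakly in $L^2(J;H^1)$, and weakly in $L^2$ at each time.

If $A^n=0$ and $f^n=0$, then any sequence of weak solutions bounded in $L^\infty(J;L^2)$ has a subsequence which converges to a weak solution, weakly in $L^2$ at each time.
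\end{lemma}

\begin{proof}
The drifts $F^n=A^nu^n+f^n$ satisfy $|F^n|_{-1}\le C(k_1^n)^{1/2}e^n(u^n)+|f^n|_{-1}$. Here $k_1^n$ converges in $L^1(J)$ and $e^n(u^n)$ is bounded in $L^2(J)$. Hence $|F^n|_{-1}$ is uniformly integrable, and along a subsequence the controls $\tilde\omega^n$ converge uniformly to a control. By \eqref{eq:ureg}, the paths $u^n$ are equicontinuous in $H^{-1}$. The theorems of Rellich and Ascoli, together with interpolation, give the stated convergences.

Let $\phi\in H^3$. By \eqref{eq:form}, $\int_J|\la(A^n-A)u^n,\phi\ra|\,\dd r\to0$. The functions $b\phi$ and $|c|^{1/2}\phi$ lie in $L^2(J\times\R^d)$, and $|c|^{1/2}u^n$ converges weakly in this space to $|c|^{1/2}u$. Therefore $\int_s^t\la A^nu^n,\phi\ra\,\dd r\to\int_s^t\la Au,\phi\ra\,\dd r$. The other terms defining $\la u^{n,\natural}_{st},\phi\ra$ converge as well. The last bound in \eqref{eq:ureg} passes to the limit, so $u^\natural$ is negligible. The second statement is proved in the same way.
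\end{proof}

\section{Tensorization}\label{sec:tensor}

In this section $\e\in(0,1]$, and constants do not depend on $\e$ unless stated otherwise. We write $G=-\Gamma$.

\subsection{The doubled equation}
Let $\F_k$ consist of the functions $\Phi(x,z)$ in $W^{k,\infty}(\R^d\times\R^d)$ which vanish for $|z|>1$. These spaces form a scale; see Appendix \ref{app:smoothing}. Following \cite{BG,DGHT}, we blow up a neighbourhood of the diagonal by setting
\begin{gather*}
v^\pm(x,z)=v(x\pm\e z/2),\qquad\partial_i^\pm=\tfrac12\partial_{x_i}\pm\e^{-1}\partial_{z_i},\\
\la v\otimes w,\Phi\ra_\e=\iint v^+w^-\Phi\,\dd x\,\dd z.
\end{gather*}
For a differential operator $V=\sum c_\gamma\partial^\gamma$ put $V^\pm=\sum c_\gamma^\pm(\partial^\pm)^\gamma$. Since $\partial^\pm v^\pm=(\partial v)^\pm$ and $\partial^\mp v^\pm=0$, operators with opposite signs commute. Moreover $\la Vv\otimes V'w,\Phi\ra_\e=\la v\otimes w,V^{*+}V'^{*-}\Phi\ra_\e$. Writing elements of $H^{-j}$ as sums of derivatives of $L^2$ functions, we extend the pairing so that
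\begin{equation}\label{eq:pairing}
|\la v\otimes w,\Phi\ra_\e|\le C\e^{-j-l}|v|_{-j}|w|_{-l}\|\Phi\|_{j+l},\qquad j,l\ge0,\quad j+l\le3.
\end{equation}
Define $S=B^{*+}+B^{*-}$ and
\begin{equation}\label{eq:Stilde}
\tilde\bS=\BB^{*+}+\BB^{*-}+B^{*+}B^{*-}=\tfrac12S^2+\Lambda^{*+}+\Lambda^{*-}+L_G^++L_G^-.
\end{equation}
The first expression shows that $\delta\tilde\bS_{srt}=S_{sr}S_{rt}$. For a weak solution of \eqref{eq:F}, put
\[
U_t^\e=\la u_t\otimes u_t,\cdot\ra_\e,\qquad\Pi^\e_{st}=\int_s^t\la F_r\otimes u_r+u_r\otimes F_r,\cdot\ra_\e\,\dd r.
\]
The next identity does not use geometricity; compare \cite[Section 5]{HH}.

\begin{lemma}\label{lem:tensor}
For each fixed $\e$, the map $\delta U^\e_{st}-\Pi^\e_{st}-U^\e_s\circ(S_{st}+\tilde\bS_{st})$ is negligible in $\F_3^*$.
\end{lemma}

\begin{proof}
Expanding $\delta(u\otimes u)$, we see that this map is the pairing with
\[
u^\natural_{st}\otimes u_s+u_s\otimes u^\natural_{st}+u^\sharp_{st}\otimes\delta u_{st}+B_{st}u_s\otimes u^\sharp_{st}
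-\int_s^t\big(F_r\otimes\delta u_{sr}+\delta u_{sr}\otimes F_r\big)\,\dd r.
\]
By \eqref{eq:ureg} and \eqref{eq:pairing}, its norm is at most $C_u\e^{-3}\tilde\omega^{3\alpha}$.
\end{proof}

\subsection{The singular part of the driver}
We will use several times the formula
\begin{equation}\label{eq:second}
\frac{g(x+\e y)+g(x-\e y)-2g(x)}{\e^2}=\int_{-1}^1(1-|\tau|)\nabla^2g(x+\tau\e y)[y,y]\,\dd\tau.
\end{equation}
It bounds the left side in $W^{1,\infty}(\R^d\times\{|y|\le2\})$ by $C\|g\|_3$.

Fix a smooth even probability density $\varrho$ supported in $\{|y|\le1/2\}$. For a symmetric matrix field $g$, let $\bar g=\varrho_\e*g$, and let $g^{[\e]}(x)$ be the mean of $g$ over the ball $B(x,2\e)$. By \eqref{eq:second},
\begin{equation}\label{eq:means}
\|\bar g-g\|_1+\|g^{[\e]}-g\|_1\le C\e^2\|g\|_3.
\end{equation}
Define
\[
P_g\Phi=2\partial_i^+\partial_j^-(\bar g^{ij}\Phi)=\big(\tfrac12\partial_{x_i}\partial_{x_j}-2\e^{-2}\partial_{z_i}\partial_{z_j}\big)\big(\bar g^{ij}(x)\Phi\big),
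\qquad N_g=L_g^++L_g^-+P_g.
\]

\begin{lemma}\label{lem:renorm}
For $k=0,1$ we have $\|N_g\Phi\|_k\le C\|g\|_3\|\Phi\|_{k+2}$. With $\bS=\tilde\bS+P_G$, the pair $(S,\bS)$ is a test driver on $(\F_k)$ with control $C\omega$.
\end{lemma}

\begin{proof}
The terms of $N_g$ which contain negative powers of $\e$ are
\[
\frac{(g^++g^--2\bar g)^{ij}}{\e^2}\,\partial_{z_i}\partial_{z_j}
+\frac{(g^+-g^-)^{ij}}\e\,\partial_{x_i}\partial_{z_j}
+\frac{(\partial_ig^{ij})^+-(\partial_ig^{ij})^-}\e\,\partial_{z_j}.
\]
Note that $\e^{-1}(Y^+-Y^-)=\int_{-1/2}^{1/2}z\cdot\nabla Y(x+\tau\e z)\,\dd\tau$. Together with \eqref{eq:second} and \eqref{eq:means}, this bounds every coefficient of $N_g$ in $W^{1,\infty}(\R^d\times\{|z|\le2\})$ by $C\|g\|_3$.

Next let $V=Y\cdot\nabla+Y^0\in\DD_1^k$. The only term of $V^++V^-$ with a negative power of $\e$ is $\e^{-1}(Y^+-Y^-)\cdot\nabla_z$. Hence $V^++V^-$ maps $\F_{l+1}$ to $\F_l$ for $l\le k$, with norm at most $C\|V\|_{\DD_1^k}$. The required bounds now follow from $\bS=\frac12S^2+\Lambda^{*+}+\Lambda^{*-}+N_G$. Chen's relation is preserved because $P_G$ is additive.
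\end{proof}

On special test functions, $P_g$ is the dissipation of a mollified function up to a bounded error. Put $\psi=\varphi*\varphi$, viewed as a function of $z$. Then $\la v\otimes w,\psi\ra_\e=\la R_\e v,R_\e w\ra$.

\begin{lemma}\label{lem:Psi}
There are linear maps $g\mapsto\Psi^\e[g]\in\F_1$, defined on symmetric matrix fields, such that $\la g\nabla R_\e v,\nabla R_\e v\ra=\la v\otimes v,\Psi^\e[g]\ra_\e$ for $v\in L^2$. For $\phi=\phi(x)$ they satisfy
\[
\|\Psi^\e[g]\|_1\le C\e^{-2}\|g\|_1,\qquad\|2\Psi^\e[\phi g]-P_g(\phi\psi)\|_1\le C\|\phi\|_3\|g\|_3.
\]
\end{lemma}

\begin{proof}
A change of variables gives the identity with
\[
\Psi^\e[g](x,z)=\e^{-2}\int g^{ij}(x+\e y)\,\partial_i\varphi(y-z/2)\,\partial_j\varphi(y+z/2)\,\dd y,
\]
and the first bound follows. Since $\varphi$ is even and $g$ is symmetric, we may replace $g(x+\e y)$ by $\frac12(g(x+\e y)+g(x-\e y))$. Moreover $\int\partial_i\varphi(y-z/2)\partial_j\varphi(y+z/2)\,\dd y=-\partial_{ij}\psi(z)$. By \eqref{eq:second} and \eqref{eq:means}, both $2\Psi^\e[\phi g]$ and $P_g(\phi\psi)$ therefore differ from $-2\e^{-2}\phi g^{ij}\partial_{ij}\psi$ by at most $C\|\phi\|_3\|g\|_3$ in $\F_1$.
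\end{proof}

\subsection{Domination by the dissipation at finer scales}
The next inequality is the main tool for uniqueness. Its right side is linear in $g$ and contains no derivative of $g$.

\begin{lemma}\label{lem:domination}
Let $\gamma\in(0,1)$, $\kappa=3-\gamma$ and $\e_j=2^{-j}\e$. If $g\ge0$ is bounded, $v\in L^2$ and $\Phi\in\F_3$, then
\[
|\la v\otimes v,P_g\Phi\ra_\e|\le C\|\Phi\|_2^\gamma\|\Phi\|_3^{1-\gamma}\sum_{j\ge0}2^{-\kappa j}\la g^{[\e]}\nabla R_{\e_j}v,\nabla R_{\e_j}v\ra.
\]
\end{lemma}

\begin{proof}
Since $\kappa>2$, both sides are continuous in $v\in L^2$. So we may take $v\in C_c^\infty$. Integrate by parts, write $\bar g(x)=\int\varrho_\e(x-w)g(w)\,\dd w$, and substitute $x=w+\e(y+y')/2$, $z=y-y'$. This gives
\[
\la v\otimes v,P_g\Phi\ra_\e=2\int\dd w\iint K_w(y,y')\,h_w(y)\cdot h_w(y')\,\dd y\,\dd y',
\]
where
\[
K_w(y,y')=\varrho\Big(\frac{y+y'}2\Big)\Phi\Big(w+\e\frac{y+y'}2,y-y'\Big),\qquad h_w(y)=g(w)^{1/2}(\nabla v)(w+\e y).
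\]
The kernel $K_w$ is supported in $\{|y|,|y'|\le1\}$ and satisfies $\|K_w\|_n\le C\|\Phi\|_n$ for $n\le3$.

Let $T_j$ be convolution on $\R^{2d}$ with $\varphi_{2^{-j}}\otimes\varphi_{2^{-j}}$. We use the telescoping identity
\[
\id=T_{-1}T_0+\sum_{j\ge0}(T_{j+1}-T_{j-1})T_j,
\]
a device borrowed from \cite{CZ}. The moments of $\varphi\otimes\varphi$ of order one and two vanish. Hence $\|(T_{j+1}-T_{j-1})K_w\|_0\le C2^{-nj}\|\Phi\|_n$ for $n=2,3$, and so
\[
\|(T_{j+1}-T_{j-1})K_w\|_0\le C2^{-\kappa j}\|\Phi\|_2^\gamma\|\Phi\|_3^{1-\gamma}.
\]
The function $T_{-1}K_w$ obeys the same bound with $j=0$, and all these functions are supported in $\{|y|,|y'|\le2\}$. The remaining factor $T_j$ replaces $h_w$ by $g(w)^{1/2}(\nabla R_{\e_j}v)(w+\e\,\cdot)$. By the Cauchy--Schwarz inequality, the inner double integral is bounded in absolute value by
\[
C\|\Phi\|_2^\gamma\|\Phi\|_3^{1-\gamma}\sum_{j\ge0}2^{-\kappa j}\int_{|y|\le2}\big|g(w)^{1/2}(\nabla R_{\e_j}v)(w+\e y)\big|^2\,\dd y.
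\]
Integration in $w$ gives the claim.
\end{proof}

\section{The energy inequality and uniqueness}\label{sec:energy}

\subsection{The main statement}\label{ss:setting}
Suppose that $G=-\Gamma\ge0$, and let $u$ be a weak solution of \eqref{eq:F} on $J$. We assume either that $F=0$, or that $\|u\|_J<\infty$ and $|\la F_r,v\ra|\le\mathsf f_r\,e_r(v)$ for some $\mathsf f\in L^2(J)$. Put
\[
\omega_F(s,t)=\int_s^t\mathsf f_r\,e_r(u_r)\,\dd r,\qquad\mathcal N=\sup_J|u|_0^2+\omega_F(J),
\]
with $\omega_F=0$ in the first case. For an additive family $H$ of symmetric matrix fields with $\|H_{st}\|_1\le C\omega^{2\alpha}$, define the Young integral
\[
D^\e_{st}[H]=\int_s^t\la\dd H\,\nabla R_\e u,\nabla R_\e u\ra=\int_s^tU^\e(\Psi^\e[\dd H]).
\]
It exists by \eqref{eq:ureg}, and it is nonnegative if $H\ge0$.

\begin{proposition}\label{pro:key}
There are $L,C,\rho>0$, depending only on $d$ and $\alpha$, with the following property. If $\omega(J)\le L$, then for all $[s,t]\subset J$ and $\e\in(0,1]$,
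\begin{equation}\label{eq:key}
\Big|\,|R_\e u_t|_0^2-|R_\e u_s|_0^2+2D^\e_{st}[G]-2\int_s^t\la F_r,R_\e^2u_r\ra\,\dd r\Big|\le C\mathcal N\omega(s,t)^\rho.
\end{equation}
Moreover $u\in C(J;L^2)$.
\end{proposition}

\subsection{Proof of Proposition \ref{pro:key}}
By homogeneity we may assume $\mathcal N=1$, and we take $L\le1$. Since $\alpha>1/3$, we can fix exponents such that
\[
1-2\alpha<\beta<\tfrac13,\qquad2+3\beta<\kappa<3,\qquad\gamma=3-\kappa,\qquad\rho=\min(\gamma\alpha,3\alpha-1).
\]

\emph{Step 1: a crude bound.}
By \eqref{eq:ureg} and \eqref{eq:pairing},
\[
\|\delta U^\e_{st}\|_{-1}\le C_u\min(1,\e^{-1}\tilde\omega^\alpha)\le C_u\e^{-3\beta}\tilde\omega^{3\alpha\beta}.
\]
We have $2\alpha+3\alpha\beta>1$. Thus \eqref{eq:young} and Lemma \ref{lem:Psi} bound $D^{\e_j}_{st}[G^{[\e]}]$, and each of its Riemann sums, by $C_u\e_j^{-2-3\beta}$. It follows that
\begin{equation}\label{eq:W}
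W^\e(s,t):=\sum_{j\ge0}2^{-\kappa j}D_{st}^{\e_j}[G^{[\e]}]\quad\text{is a control, with}\quad W^\e(J)\le C_u\e^{-2-3\beta}.
\end{equation}

\emph{Step 2: the singular part as a drift.}
For $\Phi\in\F_3$ put $\mathfrak P^\e_{st}(\Phi)=\int_s^tU^\e(P_{\dd G}\Phi)$. By \eqref{eq:young}, the difference $\mathfrak P^\e_{st}-U^\e_s\circ P_{G_{st}}$ is negligible in $\F_3^*$ for fixed $\e$. By Lemma \ref{lem:tensor}, so is
\[
U^{\e,\natural}_{st}:=\delta U^\e_{st}-\Pi^\e_{st}+\mathfrak P^\e_{st}-U_s^\e\circ(S_{st}+\bS_{st}).
\]
Apply Lemma \ref{lem:domination} to each term of a Riemann sum for $\mathfrak P^\e$. Step 1 allows us to pass to the limit in the series, and we get
\[
|\mathfrak P^\e_{st}(\Phi)|\le CW^\e(s,t)\|\Phi\|_2^\gamma\|\Phi\|_3^{1-\gamma}.
\]
Next, $\la v\otimes F_r,\Phi\ra_\e=\la F_r,K_\Phi v\ra$, where $K_\Phi v(y)=\int v(y+\e z)\Phi(y+\e z/2,z)\,\dd z$. Clearly $e_r(K_\Phi v)\le C\|\Phi\|_1e_r(v)$. The other term of $\Pi^\e$ is treated in the same way, so $\|\Pi^\e_{st}\|_{-1}\le C\omega_F$.

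Put $\varpi^\e=\omega+\omega_F+W^\e$. Lemmas \ref{lem:remainder} and \ref{lem:renorm} now give
\begin{equation}\label{eq:Ubounds}
\|U^{\e,\natural}_{st}\|_{-3}\le C\omega^\rho\varpi^\e,\qquad
\|\delta U^\e_{st}\|_{-1}\le C\min\big(1,\omega^\alpha+(\varpi^\e)^{1/\kappa}\big)\le C(\varpi^\e)^\beta.
\end{equation}
Since $\omega,\omega_F\le1$, the first bound implies
\begin{equation}\label{eq:balance}
\|\delta U^\e_{st}-\Pi^\e_{st}+\mathfrak P^\e_{st}\|_{-3}\le C\omega^\rho(1+W^\e).
\end{equation}
The second bound and \eqref{eq:young} show that, for additive $\Psi$ with $\|\Psi_{st}\|_1\le\omega^{2\alpha}$,
\begin{equation}\label{eq:youngU}
\Big|\int_s^tU^\e(\dd\Psi)\Big|\le C\omega^{2\alpha}(1+W^\e)^\beta.
\end{equation}

\emph{Step 3: absorption across scales.}
Test \eqref{eq:balance} against $\psi$. Use Lemma \ref{lem:Psi} and \eqref{eq:youngU} to replace $\mathfrak P^\e(\psi)$ by $2D^\e[G]$. We find that
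\begin{equation}\label{eq:prekey}
\text{the left side of \eqref{eq:key} is at most }C\omega^\rho(1+W^\e).
\end{equation}
In particular $D^{\e_j}_J[G]\le C+CL^\rho W^{\e_j}(J)$. By \eqref{eq:means} and Lemma \ref{lem:Psi}, we also have $\|\Psi^{\e_j}[G_{st}^{[\e]}-G_{st}]\|_1\le C4^j\omega^{2\alpha}$. Hence \eqref{eq:youngU}, at scale $\e_j$, gives
\begin{equation}\label{eq:mixed}
\big|D_{st}^{\e_j}[G^{[\e]}-G]\big|\le C4^j\omega^{2\alpha}(1+W^{\e_j})^\beta\le C\omega^{2\alpha}\big(4^{j/(1-\beta)}+W^{\e_j}\big).
\end{equation}
As $2/(1-\beta)\le2+3\beta<\kappa$, summation in $j$ yields
\[
W^\e(J)\le C_1+C_1L^\rho\sum_{j\ge0}2^{-\kappa j}W^{\e_j}(J),\qquad\e\in(0,1].
\]
Choose $L$ so that $C_1L^\rho\sum_j2^{-(\kappa-2-3\beta)j}\le\frac12$. If $W^\e(J)\le2C_1+N\e^{-2-3\beta}$ for all $\e$, the last inequality gives the same bound with $N/2$ in place of $N$. Starting from \eqref{eq:W} and iterating, we obtain
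\begin{equation}\label{eq:Wbound}
\sup_{0<\e\le1}W^\e(J)\le2C_1.
\end{equation}
Together with \eqref{eq:prekey}, this proves \eqref{eq:key}.

\emph{Step 4: continuity.}
Test \eqref{eq:balance} against $\varphi(z)$. We have $U^\e(\varphi)=\la u,R_\e u\ra$ and $U^\e(P_g\varphi)=U^\e(N_g\varphi)-2\la u,L_gR_\e u\ra$. By Lemma \ref{lem:renorm}, \eqref{eq:youngU} and \eqref{eq:Wbound},
\begin{equation}\label{eq:cross}
\delta\la u,R_\e u\ra_{st}=2\int_s^t\la F,R_\e u\ra\,\dd r+2\int_s^t\la u,L_{\dd G}R_\e u\ra+O(\omega^\rho).
\end{equation}
The dissipation of $R_{\e'}u-R_\e u$ is nonnegative, that is,
\[
D^{\e'}_{st}[G]+D^\e_{st}[G]+2\int_s^t\la R_{\e'}u,L_{\dd G}R_\e u\ra\ge0.
\]
For fixed $\e$, the last integral converges as $\e'\to0$ to the Young integral in \eqref{eq:cross}. Indeed, each Riemann sum converges, and by \eqref{eq:ureg} the error in \eqref{eq:young} is $O(\tilde\omega^{3\alpha})$ uniformly in $\e'$. Now add \eqref{eq:key} at the scales $\e$ and $\e'$, subtract twice \eqref{eq:cross}, and let $\e'\to0$. This gives
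\[
|u_t-R_\e u_t|_0^2\le|u_s-R_\e u_s|_0^2+2\int_J\big|\la F,(\id-R_\e)^2u\ra\big|\,\dd r+C\omega(s,t)^\rho.
\]
The integral tends to zero with $\e$, by dominated convergence. Taking $s$ in a fine finite grid, we see that $R_\e u\to u$ in $L^2$ uniformly on $J$. Each $R_\e u$ is continuous in $L^2$ by \eqref{eq:ureg}, and hence so is $u$.\qed

\subsection{The proof of uniqueness}\label{ss:uniqueness}
First let $\Gamma\le0$ and $F=0$. Since $D^\e[G]\ge0$, \eqref{eq:key} gives $|u_t|_0^2\le|u_s|_0^2+C\omega(J)^\rho\sup_J|u|_0^2$. Split the time interval into pieces $J$ with $\omega(J)\le L$ and $C\omega(J)^\rho\le\frac12$. We obtain the continuity and the bound in Theorem \ref{thm:degenerate}(iii) for every weak solution. Uniqueness follows by linearity.

Now let \Par{m} hold with $m>0$, and let $u$ be an energy solution of \eqref{eq:main}. Put
\begin{equation}\label{eq:shift}
\B'=\big(B,\BB+M(t-s)\Delta\big),\qquad F=Au+f-M\Delta u.
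\end{equation}
Then $\B'$ is a driver with control $C\omega$. By \eqref{eq:ureg}, $\int_s^t\Delta\delta u_{sr}\,\dd r$ is negligible in $H^{-3}$, so $\dd u=F\,\dd t+\dd\B'u$. The bracket of $\B'$ is $-G$, where
\[
G_{st}=M(t-s)\,\id-\Gamma_{st}\ \ge\ \int_s^t\big((M+m)\,\id-a_r\big)\,\dd r\ \ge\ 0.
\]
Proposition \ref{pro:key} applies on short intervals, with $\mathsf f=C(e(u)+|f|_{-1})$. Hence $u$ is continuous in $L^2$. Passing to the limit in Riemann sums, we also have
\[
D^\e_{st}[G]\ge\int_s^t\big\la((M+m)\,\id-a_r)\nabla R_\e u_r,\nabla R_\e u_r\big\ra\,\dd r.
\]
Insert this in \eqref{eq:key} and let $\e\to0$. The terms containing $M$ and $a$ cancel, leaving
\[
|u_t|_0^2-|u_s|_0^2+2m\int_s^t|\nabla u|_0^2\,\dd r\le2\int_s^t\la b\cdot\nabla u+cu+f,u\ra\,\dd r+C\mathcal N\omega^\rho.
\]
Here $\mathcal N\le C(\|u\|_J^2+\|f\|^2_{L^2(J;H^{-1})})$. By \eqref{eq:form} with a small $\lambda=\lambda(m)$,
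\[
|u_t|_0^2+m\int_s^t|\nabla u|_0^2\,\dd r\le|u_s|_0^2+C\Big(\omega(J)^\rho+\int_Jk_\lambda\Big)\|u\|_J^2+C\|f\|^2_{L^2(J;H^{-1})}.
\]
The middle term can be absorbed when $\omega(J)+\int_Jk_\lambda$ is small. The number of such intervals needed to cover $I$ depends only on the quantities listed in Theorem \ref{thm:main}. This proves \eqref{eq:energy} for every energy solution, and hence uniqueness.

\subsection{The It\^o formula}
We first work in the setting of Proposition \ref{pro:key}, with $\mathcal N=1$. By \eqref{eq:key}, \eqref{eq:mixed} and \eqref{eq:Wbound},
\[
W^\e(s,t)\le C\big(|\delta u_{st}|_0+\omega_F+\omega^\rho\big).
\]
The controls $\varpi^\e$ are therefore equicontinuous, and along a sequence $\e\to0$ they converge to a control $\varpi$. Let $\|\phi\|_3\le1$ and $\Phi=\phi\psi$. By \eqref{eq:Ubounds}, \eqref{eq:young} and Lemma \ref{lem:Psi},
\begin{equation}\label{eq:preito}
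\delta U^\e_{st}(\Phi)=\Pi^\e_{st}(\Phi)-2D_{st}^\e[\phi G]+U^\e_s(\Xi^\e_{st})+O\big(\omega^\rho\varpi^\e+\omega^{2\alpha}(\varpi^\e)^\beta\big).
\end{equation}
Here $\Xi^\e=(S+\tilde\bS)\Phi+2\Psi^\e[\phi G]$ is bounded in $\F_0$ uniformly in $\e$, by Lemmas \ref{lem:renorm} and \ref{lem:Psi}.

As $\e\to0$ we have $U^\e_t(\Phi)\to\la u_t^2,\phi\ra$ and $\Pi^\e_{st}(\Phi)\to2\int_s^t\la F,u\phi\ra\,\dd r$. For $v\in C_c^\infty$, the Leibniz rule gives
\[
\la v\otimes v,\Xi^\e\ra_\e\to\big\la2vBv+2v\BB v+(Bv)^2+2G\nabla v\cdot\nabla v,\phi\big\ra=\la v^2,(\hat B^*+\hat\BB^*)\phi\ra.
\]
By density, the convergence to the last expression holds for all $v\in L^2$. The errors in \eqref{eq:preito}, summed over a partition, tend to zero with the mesh uniformly in $\e$. It follows that $D^\e_{st}[\phi G]$ converges as $\e\to0$. In the limit, \eqref{eq:preito} holds with the negligible error $O(\omega^\rho\varpi+\omega^{2\alpha}\varpi^\beta)$.

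Apply this to \eqref{eq:shift}, for which $\lim_\e D_{st}^\e[\phi G]=M\int_s^t\la\phi\nabla u,\nabla u\ra\,\dd r-\mathfrak m_{st}(\phi)$. The terms containing $M$ add up to $M\int_s^t\la u_s^2-u_r^2,\Delta\phi\ra\,\dd r$. This is $O((t-s)\varpi^\beta)$ by \eqref{eq:Ubounds}, hence negligible. We have proved \eqref{eq:ito}.

\section{Existence and stability}\label{sec:existence}

\begin{proof}[End of the proof of Theorem \ref{thm:main}(a)]
It remains to construct a solution, and we may take $s_0=0$. Let $(t_i)$ be the dyadic partition of $I$ of order $n$, and write $(B_i,\BB_i)=\B_{t_it_{i+1}}$. For $t_i\le s\le t\le t_{i+1}$ and $\tau=(t-s)/(t_{i+1}-t_i)$, set
\[
B^n_{st}=\tau B_i,\qquad\BB^n_{st}=\tfrac12\tau^2B_i^2+\tau\big(\BB_i-\tfrac12B_i^2\big).
\]
Chen's relations hold in each cell, and we use them to extend $\B^n$ to all $s\le t$. Let $\omega^n$ be the increment of the piecewise linear interpolation of $\omega(0,\cdot)$. Since $\tau\le\tau^{2\alpha}\le\tau^\alpha$, the bounds of Definition \ref{def:driver} hold in each cell with the control $C\omega^n$. They hold between partition points because $\B^n=\B$ there. Splitting an interval into at most three pieces, we see that they hold everywhere. The same splitting shows that $\B^n_{st}\to\B_{st}$.

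The bracket $\Gamma^n$ is the piecewise linear interpolation of $\Gamma$. Let $a^n$ be the time average of $a$ on each cell, and let $b^n,c^n$ be the truncations of $b,c$ at height $n$. Then $(A^n,\B^n,f)\to(A,\B,f)$. Moreover $a^n-\partial_t\Gamma^n\ge m\,\id$, so \Par{m} is preserved.

Put $V^n_r=(B_i+\BB_i-\frac12B_i^2)/(t_{i+1}-t_i)$ for $r\in[t_i,t_{i+1})$. The equation
\[
\partial_tu^n=A^nu^n+V^nu^n+f,\qquad u^n_0=v,
\]
is uniformly parabolic and in divergence form, with bounded coefficients. By Lions' theorem \cite[Chapter 3]{LM} it has a solution in $C(I;L^2)\cap L^2(I;H^1)$ with $\partial_tu^n\in L^2(I;H^{-1})$. For fixed $n$ we have $B^n_{st}+\BB^n_{st}=\int_s^tV_r^n\,\dd r+O((t-s)^2)$ in $\DD^1_2$. Hence
\[
u^{n,\natural}_{st}=\int_s^tV^n_r\,\delta u^n_{sr}\,\dd r+O((t-s)^2)
\]
is negligible in $H^{-3}$, and $u^n$ is an energy solution for $(A^n,\B^n,f)$. By Section \ref{ss:uniqueness}, it satisfies \eqref{eq:energy} uniformly in $n$. Lemma \ref{lem:limit} now provides a solution of \eqref{eq:main}.
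\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}, (i)$\Rightarrow$(iii)]
With $A=0$, the driver $(B,\BB+\frac1n(t-s)\Delta)$ satisfies \Par{1/n}. Theorem \ref{thm:main}(a) gives solutions $u^n$. By the first paragraph of Section \ref{ss:uniqueness}, they are bounded in $L^\infty(I;L^2)$ uniformly in $n$. Lemma \ref{lem:limit} gives existence. The other assertions were proved in that same paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Condition \Par{m} passes to the limit by dominated convergence. By \eqref{eq:energy} and Lemma \ref{lem:limit}, every subsequence of the solutions has a further subsequence which converges to an energy solution with datum $u_0$. This solution is unique, so the whole sequence converges.
\end{proof}

\section{Necessity of the parabolicity condition}\label{sec:necessity}

We prove Theorem \ref{thm:main}(b) together with the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:degenerate}; the implication (iii)$\Rightarrow$(ii) is trivial. We call the setting of Theorem \ref{thm:degenerate} the \emph{degenerate case}. There $A=0$ and $M=0$, a solution means a weak solution, and $\|u\|_J$ stands for $\sup_J|u|_0$. Complex solutions are understood through their real and imaginary parts, and pairings are bilinear.

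\subsection{Wave packets}
Fix a point $x_0$, a unit vector $\xi$ and an interval $J_0\subset I$. Let $\theta\in[2\alpha,1]$ be such that, after enlarging the control $\omega$ if necessary,
\begin{equation}\label{eq:Htheta}
|\Gamma_{st}(x_0)|\le C\omega(s,t)^\theta\quad\text{on }J_0.
\end{equation}
This always holds with $\theta=2\alpha$. Put $\theta^*=\min(2\alpha+\frac13,2\theta-\frac23)$. Fix also a real function $\chi\in C_c^\infty(\{|y|<1\})$ with $|\chi|_0=1$.

\begin{lemma}\label{lem:packet}
Let $\theta'<\theta^*$, and let $a_0$ be a constant matrix, equal to zero in the degenerate case. Let $J_n=[s_n,t_n]\subset J_0$, $\omega(J_n)\le h_n\to0$ and $\ell_n=h_n^{1/3}$. Let $\e_n>0$ satisfy $C^{-1}h_n^{\theta'}\le\e_n^2\le Ch_n^{2\alpha}$. Assume that
\[
Q_n(t):=\e_n^{-2}\big((t-s_n)a_0-\Gamma_{s_nt}(x_0)\big)\xi\cdot\xi\le C\quad\text{on }J_n.
\]
Except in the degenerate case, assume also that
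\begin{equation}\label{eq:freeze}
|J_n|\le C\e_n^2,\qquad\e_n^{-2}\int_{J_n}\fint_{B(x_0,\ell_n)}|a-a_0|^2\,\dd x\,\dd r\to0.
\end{equation}
Let $u^n$ be solutions on $J_n$ with $\|u^n\|_{J_n}\le C$ and $u^n_{s_n}(x)=\ell_n^{-d/2}\chi\big(\frac{x-x_0}{\ell_n}\big)e^{i\xi\cdot x/\e_n}$. Then, uniformly in $t\in J_n$,
\[
|u^n_t|_0\ge(1-o(1))e^{-Q_n(t)},\qquad\e_n|\nabla u_t^n|_0\ge(1-o(1))e^{-Q_n(t)}-o(1).
\]
\end{lemma}

\begin{proof}
We omit the index $n$ where possible. Since $\alpha>1/3$, we have $\e/\ell\to0$, and we may assume $\e\le\ell\le1$. Let $\G_k$ be the complex functions in $W^{k,\infty}(\R^d)$ which vanish outside the unit ball. They form a scale by Appendix \ref{app:smoothing}. Put
\[
\pi\phi(x)=\ell^{-d/2}\phi\Big(\frac{x-x_0}\ell\Big)e^{-i\xi\cdot x/\e}.
\]
Conjugation by $\pi$ replaces $x$ by $x_0+\ell y$ and $\nabla$ by $\ell^{-1}\nabla_y-i\xi/\e$. Write $B_{st}=X_{st}\cdot\nabla+X^0_{st}$, and define
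\[
\Theta_t=-i\e^{-1}\xi\cdot X_{s_nt}(x_0),\qquad w_t=e^{\Theta_t+Q(t)},\qquad U_t(\phi)=w_t\la u_t,\pi\phi\ra.
\]
The weights $w$ are uniformly bounded, and so $U$ is uniformly bounded in $\G_0^*$.

For fixed $n$ we have $w_t/w_s=1+\delta\Theta_{st}+\frac12(\delta\Theta_{st})^2+\delta Q_{st}+O(\omega^{3\alpha})$. Multiply this by the expansion of $u_t$ and use \eqref{eq:decomp}. We find that $\delta U_{st}-\mu_{st}-U_s\circ(S_{st}+\bS_{st})$ is negligible in $\G_3^*$, where now
\begin{align*}
S_{st}&=\pi^{-1}B_{st}^*\pi+\delta\Theta_{st},\\
\bS_{st}&=\tfrac12S_{st}^2+\pi^{-1}\big(\Lambda_{st}^*-L_{\Gamma_{st}}\big)\pi-\e^{-2}\Gamma_{st}(x_0)\xi\cdot\xi,\\
\mu_{st}(\phi)&=\int_s^tw_r\big(\la A_ru_r,\pi\phi\ra+\e^{-2}(a_0\xi\cdot\xi)\la u_r,\pi\phi\ra\big)\,\dd r.
\end{align*}
Chen's relations hold for $(S,\bS)$, because adding scalars to $\pi^{-1}B^*\pi$ does not change commutators.

We claim that this driver is small. The largest terms of $S$ combine into $i\e^{-1}\xi\cdot(X(x_0+\ell y)-X(x_0))$. Thus $\|S_{st}\|_{\G_{k+1}\to\G_k}\le C\omega^\alpha(\ell^{-1}+\ell\e^{-1})$. The terms of $\bS$ which contain $\Gamma$ are
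\[
\e^{-2}\big(\Gamma-\Gamma(x_0)\big)\xi\cdot\xi+\frac{2i}{\ell\e}\Gamma\xi\cdot\nabla_y+\frac i\e(\partial_j\Gamma^{jk})\xi_k-\ell^{-2}\nabla_y\cdot\Gamma\nabla_y,
\]
with $\Gamma$ and $\partial_j\Gamma$ evaluated at $x_0+\ell y$. By \eqref{eq:Htheta} and $\e^{-1}\le\ell\e^{-2}$,
\[
\|\bS_{st}\|_{\G_{k+2}\to\G_k}\le C\omega^{2\alpha}\Big(\frac1{\ell^2}+\frac\ell{\e^2}+\frac{h^{\theta-2\alpha}}{\ell\e}\Big).
\]
So $(S,\bS)$ is a test driver whose control $\omega'$ satisfies
\[
\omega'(J_n)^{2\alpha}\le C\big(h^{2\alpha-2/3}+h^{2\alpha+1/3-\theta'}+h^{\theta-1/3-\theta'/2}\big)\to0.
\]

In the degenerate case $\mu=0$. Otherwise we write
\[
\la Au,\pi\phi\ra=-\la(a-a_0)\nabla u,\nabla\pi\phi\ra+\la u,a_0^{ij}\partial_{ij}\pi\phi\ra+\la b\cdot\nabla u+cu,\pi\phi\ra,
\]
and bound the integral over $J_n$ of the $\G_2^*$-norm of each part. For $\|\phi\|_2\le1$, the function $\nabla\pi\phi$ is supported in the closed ball $B(x_0,\ell)$ and bounded by $C\e^{-1}\ell^{-d/2}$. Hence the first part contributes $o(1)$, by \eqref{eq:freeze} and the Cauchy--Schwarz inequality. The second part cancels the term with $a_0\xi\cdot\xi$, up to $C|J_n|/(\ell\e)\le C\e/\ell$. By \eqref{eq:form}, the third contributes at most $C(\lambda|J_n|\e^{-2}+\int_{J_n}k_\lambda)^{1/2}$ for every $\lambda>0$, so it is $o(1)$ as well.

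Lemma \ref{lem:remainder}, with $\gamma=1$, now gives $U_t(\chi)=U_{s_n}(\chi)+o(1)=1+o(1)$ uniformly in $t$. That is, $|\la u_t,\pi\chi\ra|=(1+o(1))e^{-Q(t)}$. Both assertions follow, because $|\pi\chi|_0=1$ and $|\e\,\xi\cdot\nabla\pi\chi+i\pi\chi|_0\le C\e/\ell$.
\end{proof}

\subsection{From solvability to a one-sided bound}\label{ss:baire}
Assume that the equation is locally solvable for all initial times and data. Let $E_n$ consist of $T$ and of those $s<T$ such that every $v\in L^2$ is the initial value of a solution on $J=[s,s+1/n]\cap I$ with $\|u\|_J^2\le n|v|_0^2$.

The sets $E_n$ cover $I$. To see this, fix $s$ and consider the set of $v$ which admit a solution on $[s,s+1/n]\cap I$ of norm at most $n$. It is convex and symmetric, and it is closed by Lemma \ref{lem:limit}. As $n$ varies, these sets cover $L^2$. By Baire's theorem one of them contains a ball about the origin, and the claim follows by scaling.

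Let $O$ be the union of the relatively open subintervals of $I$ on which \Par{0} holds. If $O=I$, then \Par{0} holds by compactness and additivity. Suppose, for a contradiction, that $E=I\setminus O$ is not empty. By Baire's theorem again, there are an integer $n_0$ and a relatively open interval $J_0$ meeting $E$ such that $E_{n_0}\cap E\cap J_0$ is dense in $E\cap J_0$.

\begin{lemma}\label{lem:onesided}
For every $x_0$ and every unit vector $\xi$ there is $N$ such that $\Gamma_{st}(x_0)\xi\cdot\xi\le N(t-s)$ on $J_0$. In the degenerate case one can take $N=0$.
\end{lemma}

\begin{proof}
Put $y_t=\Gamma_{0t}(x_0)\xi\cdot\xi-Mt$. Since $\Gamma$ is continuous in $x$, the path $y$ is nonincreasing near every point of $O$. We claim that if \eqref{eq:Htheta} holds and $0<\theta'<\theta^*$, then for some $N$,
\begin{equation}\label{eq:claim}
\delta y_{st}\le N\big(t-s+\omega(s,t)^{\theta'}\big)\quad\text{on }J_0,
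\end{equation}
where the term $t-s$ is omitted in the degenerate case.

Suppose not, and choose $[r_n,t_n]\subset J_0$ on which \eqref{eq:claim} fails with $N=n$. Fix $R$ with $e^{2(R-1)}>n_0$, and set
\[
h_n=2\omega(r_n,t_n),\qquad\e_n^2=\delta y_{r_nt_n}/R,\qquad a_0=0.
\]
As $y$ is bounded, $h_n\to0$. We also have $C^{-1}h_n^{\theta'}\le\e_n^2\le Ch_n^{2\alpha}$. Except in the degenerate case, $t_n-r_n=o(\e_n^2)$.

Let $s_n'$ be the last point at which $y$ attains its minimum over $[r_n,t_n]$. Then $s_n'<t_n$ and $y>y_{s_n'}$ on $(s_n',t_n]$, so $s_n'\in E$. With $s_n'$ as initial time we would have $Q_n\le0$ and $Q_n(t_n)\le-R$. Choose $s_n\in E_{n_0}\cap J_0$ so close to $s_n'$ that $J_n=[s_n,t_n]$ satisfies
\[
\omega(J_n)\le h_n,\qquad|J_n|\le2(t_n-r_n),\qquad Q_n\le1\text{ on }J_n,\qquad Q_n(t_n)\le1-R.
\]
Outside the degenerate case, \eqref{eq:freeze} holds because $a$ is bounded and $|J_n|=o(\e_n^2)$. For large $n$ there are solutions as in Lemma \ref{lem:packet} with $\|u^n\|_{J_n}^2\le n_0$. The lemma gives $n_0\ge e^{2(R-1)}$, a contradiction. This proves \eqref{eq:claim}.

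If $\theta\le5/6$, then $\theta^*=2\theta-\frac23\le1$, and \eqref{eq:claim} gives $\Gamma_{st}(x_0)\xi\cdot\xi\le C_\xi\,\omega^{\theta'}$ for every $\xi$. By Lemma \ref{lem:variation} and polarization, \eqref{eq:Htheta} then holds, with a larger control, for any given exponent below $2\theta-\frac23$. In particular we may multiply $\theta-\frac23$ by $\frac32$. Starting from $\theta=2\alpha>\frac23$, we reach $\theta>\frac56$ in finitely many steps. Then $\theta^*>1$, so \eqref{eq:claim} holds with some $\theta'>1$. Summing it over partitions whose mesh tends to zero removes the term $\omega^{\theta'}$.
\end{proof}

In the degenerate case the lemma says that $J_0\subset O$, a contradiction. This completes the proof of Theorem \ref{thm:degenerate}.

\subsection{Proof of Theorem \ref{thm:main}(b)}
By Lemma \ref{lem:onesided}, for every $x_0$ and $\xi$ the path $t\mapsto Nt-\Gamma_{0t}(x_0)\xi\cdot\xi$ is nondecreasing on $J_0$. Hence $\Gamma(x_0)$ has bounded variation there, and \eqref{eq:Htheta} holds with $\theta=1$ for a control depending on $x_0$. Its time derivative $\dot\Gamma$ exists almost everywhere, and
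\begin{equation}\label{eq:ac}
\Gamma_{st}(x_0)\le\int_s^t\dot\Gamma(r,x_0)\,\dd r\quad\text{on }J_0.
\end{equation}

Lebesgue measure is doubling for the metric $\max(|t-t'|^{1/3},|x-x'|)$, so the differentiation theorem holds for its balls \cite[Chapter I]{St}. By Fubini's theorem, for almost every $x_0$ the following three properties hold at almost every $t_0\in J_0$. The derivative $\dot\Gamma(t_0,x_0)$ exists. We have $\omega(t_0,t_0+\tau)=O(\tau)$ as $\tau\downarrow0$. Finally, with $a_0=a(t_0,x_0)$,
\[
\fint_{t_0}^{t_0+\ell^3}\fint_{B(x_0,\ell)}|a-a_0|^2\,\dd x\,\dd r\to0\quad\text{as }\ell\to0.
\]

Fix such a point, a unit vector $\xi$ and $R>0$. Let $\e_n\to0$, $J_n=[t_0,t_0+R\e_n^2]$ and $h_n=C\e_n^2$, with $C$ so large that $h_n\ge\omega(J_n)\ge|J_n|$. Then \eqref{eq:freeze} holds. Moreover, uniformly for $\tau\in[0,R]$,
\[
Q_n(t_0+\e_n^2\tau)\to m_0\tau,\qquad m_0:=\big(a(t_0,x_0)-\dot\Gamma(t_0,x_0)\big)\xi\cdot\xi.
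\]
Let $K$ be such that $t_0\in E_K$. Lemma \ref{lem:packet}, with $\theta=\theta'=1$, gives
\[
K\ge\liminf_{n\to\infty}\int_{J_n}|\nabla u^n_r|_0^2\,\dd r\ge\int_0^Re^{-2m_0\tau}\,\dd\tau.
\]
Letting $R\to\infty$, we find $m_0\ge1/(2K)$. Together with \eqref{eq:ac}, this shows that \Par{0} holds on $J_0$. This contradicts $E\cap J_0\ne\emptyset$, so \Par{0} holds on $I$.

In particular $\Gamma_{st}\le M(t-s)\,\id$ on all of $I$, and the argument of this subsection applies with $J_0=I$. Under the uniform bound of Theorem \ref{thm:main}(b) we may replace $K$ by $C_0$ at every point. Thus $a-\dot\Gamma\ge(2C_0)^{-1}\id$ almost everywhere, and \eqref{eq:ac} gives \Par{m} with $m=1/(2C_0)$.\qed

\appendix
\section{Auxiliary results}

\subsection{Smoothing operators}\label{app:smoothing}
Let $\varrho_1$ be a smooth even probability density supported in the unit ball of $\R^{2d}$. Let $\varrho_2\in C_c^\infty(1,2)$ satisfy $\int\varrho_2=1$ and $\int\tau\varrho_2(\tau)\,\dd\tau=0$. For $\eta<1$ and $\Phi\in\F_0$ put
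\[
J_\eta\Phi(x,z)=\iiint\Phi\big(x-\eta x',(1+\eta\tau)z-\eta z'\big)\varrho_1(x',z')\varrho_2(\tau)\,\dd x'\,\dd z'\,\dd\tau.
\]
If $|z|>1$, then $|(1+\eta\tau)z-\eta z'|>1$, so the support condition is preserved. The first bound in \eqref{eq:J} follows from the convolution with $\varrho_1$. The second follows from Taylor's formula in $\eta$, whose first order term integrates to zero. The operators $J_\eta$ preserve functions independent of $x$, which gives the scale used in Lemma \ref{lem:packet}.

\subsection{One-sided bounds and variation}

\begin{lemma}\label{lem:variation}
Let $y$ be a continuous real path on a compact interval with $\delta y_{st}\le\omega(s,t)^\theta$, where $0<\theta\le1$. For every $\theta'\in(0,\theta)$ there is a control $\omega'$ such that $|\delta y_{st}|\le\omega'(s,t)^{\theta'}$.
\end{lemma}

\begin{proof}
For a partition into $n$ intervals, H\"older's inequality gives
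\[
\sum|\delta y|=2\sum(\delta y)_+-\sum\delta y\le Cn^{1-\theta}.
\]
The $n$ largest values of $|\delta y|$ along an arbitrary partition also occur along a partition with at most $2n+1$ intervals. The $n$-th largest is therefore at most $Cn^{-\theta}$. Hence $y$ has finite $1/\theta'$-variation, and the control is provided by \cite[Proposition 5.8]{FV}.
\end{proof}

\end{document}
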